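\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dbs}{\bar{\partial}^{\ast}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Dq}{\mathcal{F}^q}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[$C^{k+1/2}$ estimates on non-smooth domains]
{Weighted $C^{k+1/2}$ estimates for $(0,q)$-forms on non-smooth
strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate a $(0,q)$-form $f$, $q\ge1$, on a Henkin-Leiterer domain
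in terms of $\db f$ and $\dbs f$, with the optimal gain of half a
derivative. The metric is arbitrary, and the defining function may
have degenerate critical points. The power of the weight in Ehsani's
$C^k$ estimate is lowered from $3n+18+8k$ to $k+n-3/2$ or less for
$n\ge3$, and to the optimal value $k+3/2$ when $n\le3$ or
$q\ge n-1$. For $q\ge n-1$, and so for all $q\ge1$ in dimension two,
the $C^{1/2}$ estimate holds with no weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Hermitian manifold of complex dimension $n\ge2$, and let
$D=\{r<0\}\subset\subset X$, where $r$ is smooth near $\overline D$
and strictly plurisubharmonic near $\partial D$. The differential $dr$
may vanish on $\partial D$. These are the Henkin-Leiterer domains
\cite{HL}. We call $r$ \emph{Morse} if its critical points on
$\partial D$ are nondegenerate. The singularities are measured by
\[
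 \gamma=|\partial r|,\qquad \ell=(\gamma^2+|r|)^{1/2}.
\]
For Morse $r$ these two functions are comparable near $\partial D$.

Throughout, $1\le q\le n$ and
$\Dq(D)=L^2_{0,q}(D)\cap\Dom(\db)\cap\Dom(\dbs)$. Derivatives are
taken in a fixed finite atlas. The $C^{k+\alpha}$ norm controls the
suprema and the $\alpha$-H\"older seminorms, for the distance of $X$,
of all derivatives of order at most $k$. For an integer $k\ge0$ and
$b\in\R$ set
\[
 Q_{k,b}(f)=\sum_{j=0}^k\Big(\|\ell^{j+b+1}\nabla^j\db f\|_\infty
 +\|\ell^{j+b+1}\nabla^j\dbs f\|_\infty\Big)+\|f\|_2 .
\]
Using the integral representation of \cite{Eh1}, Ehsani proved the
following in \cite[Section 4]{Eh2}, with $\gamma$ as the weight in
$Q_{k,1}$.

\begin{thrm}[Ehsani]\label{old}
Suppose that $r$ is a Morse function and that the metric is a Levi
metric. If $\alpha<1/4$ and $N>3(n+6)+8k$, then
\[
 \|\gamma^Nf\|_{C^{k+\alpha}}\lesssim Q_{k,1}(f),\qquad f\in\Dq(D).
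\]
\end{thrm}

We know of no later improvement of this estimate. To state ours, put
\[
 \beta_0=\begin{cases} n-\max\{2,q\}, & q\le n-2,\\
 -1, & q\ge n-1.\end{cases}
\]

\begin{thrm}\label{main}
Let the Hermitian metric be arbitrary. Let $k\ge0$, $b\in\R$ and
$\beta=\max\{b,\beta_0\}$. If $b>1$, assume that $r$ is Morse. Then
for $f\in\Dq(D)$
\[
 \sum_{j=0}^k\|\ell^{j+\beta}\nabla^jf\|_\infty
 +\|\ell^{k+1/2+\beta}f\|_{C^{k+1/2}}\lesssim Q_{k,b}(f).
\]
\end{thrm}

The choices $b=1$ and $(k,b)=(0,-1/2)$ give the following.

\begin{cor}\label{maincor}
On every Henkin-Leiterer domain, for every Hermitian metric:
\begin{enumerate}
\item[i)] $\|\ell^Nf\|_{C^{k+1/2}}\lesssim Q_{k,1}(f)$, where
$N=k+3/2$ if $n\le3$ or $q\ge n-1$, and $N=k+1/2+n-\max\{2,q\}$
otherwise.
\item[ii)] If $q\ge n-1$, in particular if $n=2$, then
\[
 \|f\|_{C^{1/2}}\lesssim\|\db f\|_\infty+\|\dbs f\|_\infty+\|f\|_2 .
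\]
\end{enumerate}
\end{cor}

Remark \ref{gamma} translates these results to the weight $\gamma$ and
to the norms used in the introduction of \cite{Eh2}. Proposition
\ref{sharp} shows that the exponent $1/2$ is optimal for $q\le n-1$.
It also shows that the power $k+1/2+\beta$ is optimal for
$\beta_0\le b\le n$, and for every $b\le n$ when $q=n-1$. One question
is left open. For $q\le n-2$ we do not know the least possible value
of $\beta_0$. In particular we do not decide whether ii) holds in
those degrees, or whether $N=k+3/2$ suffices there when $n\ge4$.

For smooth boundaries, H\"older estimates in the $\db$-Neumann problem
are due to Greiner and Stein \cite{GS}, Lieb and Range \cite{LR},
Beals, Greiner and Stanton \cite{BGS}, and Chang \cite{Ch}. On singular
domains, the case $q=0$ is treated in \cite{Eh3} and the Neumann
operator in \cite{EL}, again with weights. Estimates without weights
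were known for solution operators other than the canonical one; see
\cite{HL}, and \cite{Yao} for recent work on boundaries of low
regularity.

We use no integral kernels. A ball of radius $c\ell(p)$ about $p$,
dilated to unit size, meets $\partial D$ in a uniformly smooth and
uniformly strictly pseudoconvex hypersurface, if at all. This is the
usual rescaling at a conical point \cite{Ko}. On the dilated ball the
classical half-derivative estimate applies. We need it with uniform
constants, so we include a proof, by blow-up in the manner of Simon
\cite{Si}. The main task is then to bound the mean of $|f|^2$ over the
ball. For this we use the twisted Morrey-Kohn-H\"ormander inequality,
with twisting factors concentrated at $p$. Factors made from a
defining function are familiar from Berndtsson and Charpentier
\cite{BC}. For $q=n-1$ a reduction to the Dirichlet problem gives more.

Section \ref{adm} constructs the twisting factors. Section \ref{est}
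contains the weighted $L^2$ estimates and the local H\"older estimate.
Section \ref{ck} proves Theorem \ref{main} and discusses its sharpness.

\section{Admissible weights}\label{adm}

Let $R>0$ be small, and let $p\in D$ satisfy $\delta:=\ell(p)\le R/2$.
Such a point is close to $\partial D$. After an affine change in a
chart of the atlas, we have coordinates $z$ centered at $p$ in which
the $dz_j$ are orthonormal at $p$. Set
\[
 U=D\cap\{|z|<R\},\qquad \varrho=\delta^2+|z|^2 .
\]
The open set $U$ is pseudoconvex. Until $R$ is fixed in Section
\ref{ck}, constants are independent of $p$ and of $R$, and we decrease
$R$ as needed. Since $|r(0)|\le\delta^2$ and $|dr(0)|\lesssim\delta$,
\[
 |r|^{1/2}\le\ell\lesssim\varrho^{1/2}\lesssim R\qquad\text{on }U.
\]

\begin{lemma}\label{vol}
Suppose that $a\le n$, or that $a<2n$ and $r$ is Morse. Then
\[
 \int_{U\cap\{|z|<t\}}\ell^{-a}\lesssim t^{2n-a},\qquad t\ge\delta .
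\]
\end{lemma}

\begin{proof}
For $a\le0$ use $\ell\lesssim t$. If $r$ is Morse, $\ell$ is at least
a constant times the distance to a finite set, and the claim follows.

In general, the real Hessian $h$ of $r$ at $0$ satisfies
$h(\xi,\xi)+h(i\xi,i\xi)\ge2c|\xi|^2$ with $c>0$. The span of its
eigenvectors with eigenvalue less than $c$ therefore contains no
complex line, and has real dimension at most $n$. So $h\ge c$ on a real
$n$-plane $E$, and $r$ is uniformly convex on the slices of
$\{|z|<R\}$ parallel to $E$. If $z,z'\in U$ lie in one slice, then
\[
 0>r(z')\ge r(z)-C\gamma(z)|z-z'|+c'|z-z'|^2 ,
\]
whence $|z-z'|\lesssim\ell(z)$. The integral of $\ell^{-n}$ over each
slice of $U$ is thus bounded. Fubini's theorem gives the case $a=n$,
and H\"older's inequality gives $0<a<n$.
\end{proof}

For a complex $q$-plane $V\subset\C^n$, let $\Delta_V\tau$ be the trace
over $V$ of the complex Hessian $(\tau_{j\bar k})$.

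\begin{defn}
Let $W$ and $m$ be bounded positive functions on $U$, with
$m\lesssim\varrho^{1/2}$. A smooth function $\tau\ge0$ on $U$ is an
\emph{admissible weight of type} $(W,m)$ if
\[
 -\Delta_V\tau\gtrsim W\ \text{ for all $q$-planes }V,\qquad
 \tau\lesssim m^2W,\qquad |\partial\tau|\lesssim mW .
\]
\end{defn}

For example, $-r$ is admissible of type $(1,\ell)$. Our other weights
are built from the shifted Levi polynomial
\[
 \phi(z)=\delta^2-r(0)-2\sum_j r_{z_j}(0)z_j
 -\sum_{j,k}r_{z_jz_k}(0)z_jz_k .
\]
Let $\mathcal L$ be the Levi form of $r$ at $0$. By Taylor's formula,
\begin{equation}\label{taylor}
 -r=\re\phi-\delta^2-\mathcal L(z)+e(z),\qquad
 \nabla^je=O(|z|^{3-j})\quad(j\le2).
\end{equation}
Hence on $U$
\begin{equation}\label{phi}
 \re\phi\simeq|\phi|\simeq\varrho,\qquad
 |\partial\phi|\lesssim\varrho^{1/2},\qquad
 \langle\partial\phi,z\rangle=2\phi+O(\delta\varrho^{1/2}),
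\end{equation}
where $\langle\partial\phi,\xi\rangle=\sum\xi_j\phi_{z_j}$. Put
$\theta=\arg\phi\in(-\pi/2,\pi/2)$.

\begin{lemma}\label{weights}
There are $\eta>0$ and $\epsilon_0>0$ such that for
$0<\epsilon\le\epsilon_0$:
\begin{enumerate}
\item[i)] $-r|\phi|^{-2}\varrho^{-\epsilon}$ is admissible of type
$(\varrho^{-2-\epsilon},\ell)$;
\item[ii)] if $q\ge2$, then $\varrho^{1-q-\epsilon}(1-\eta\theta^2)$ is
admissible of type $(\varrho^{-q-\epsilon},\varrho^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for $\tau$ and $\partial\tau$ follow from \eqref{phi} and
$|r|\lesssim\ell\varrho^{1/2}$. The factor $\varrho^{-\epsilon}$
introduces into the Hessian only terms of size $O(\epsilon)W$. So it is
enough to bound $\Delta_V\tau$ when $\epsilon=0$.

i) Let $\xi\in\C^n$, $t=\langle\partial\phi,\xi\rangle/\phi$ and
$\xi'=\xi-tz$. Divide \eqref{taylor} by $|\phi|^2$. Since $\re(1/\phi)$
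is pluriharmonic,
\[
 -\sum\tau_{j\bar k}\xi_j\bar\xi_k
 =|\phi|^{-2}\big(\delta^2|t|^2+\mathcal L(\xi')+O(R)|\xi|^2\big).
\]
By \eqref{phi},
$t\phi=\langle\partial\phi,\xi'\rangle+2t\phi
+O(|t|\delta\varrho^{1/2})$. Therefore
$|t|\varrho^{1/2}\lesssim|\xi'|+\delta|t|$, and so
$|\xi|\lesssim|\xi'|+\delta|t|$. This proves i).

ii) Let $z_V$ be the orthogonal projection of $z$ onto $V$, and let
\[
 \nu^2=1-|z_V|^2/\varrho=(\delta^2+|z-z_V|^2)/\varrho .
\]
Then $\Delta_V\varrho^{1-q}=-q(q-1)\nu^2\varrho^{-q}$. By \eqref{phi},
$\langle\partial\phi,z_V\rangle/\phi=2+O(\nu)$. As $\theta$ is
pluriharmonic and $\partial\theta=\partial\phi/(2i\phi)$, it follows
that
\[
 \re\langle\partial\theta,z_V\rangle=O(\nu),\qquad
 \varrho\,\Delta_V\theta^2\ge2|\langle\partial\theta,z_V\rangle|^2
 \ge1-C\nu^2 .
\]
The product rule now gives, for small $\eta$,
\[
 \varrho^q\Delta_V\tau\le-\tfrac12q(q-1)\nu^2+C\eta\nu-\eta(1-C\nu^2)
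 \le-\eta/2 . \qedhere
\]
\end{proof}

\section{Estimates}\label{est}

\subsection{Weighted $L^2$ estimates}
In this subsection norms and adjoints refer to $U$. Recall that on any
open set $\dbs$ is the closure of its restriction to smooth compactly
supported forms.

\begin{prop}\label{twist}
If there is an admissible weight of type $(W,m)$, then
\[
 \int_UW|f|^2\lesssim\int_Um^2W\big(|\db f|^2+|\dbs f|^2\big),
 \qquad f\in\Dq(U).
\]
\end{prop}

\begin{proof}
Let $\tau$ be the weight, and let $\Omega\subset\subset U$ be smoothly
bounded and pseudoconvex. Write $\vartheta$ for the Euclidean adjoint
of $\db$ on $\Omega$. If $F\in\Dom(\vartheta)$ is smooth on
$\overline\Omega$, the twisted Morrey-Kohn-H\"ormander identity
\cite[Proposition 2.4]{St} implies
\begin{multline}\label{mkh}
 \int_\Omega\tau|\overline\nabla F|^2
 -{\sum_K}'\sum_{j,k}\int_\Omega\tau_{j\bar k}F_{jK}\overline{F_{kK}}\\
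 \le\int_\Omega\tau\big(|\db F|^2+|\vartheta F|^2\big)
 +C\int_\Omega|\partial\tau||F||\vartheta F| ,
\end{multline}
where $\overline\nabla F=(\partial F_J/\partial\bar z_j)$. Any sum of
$q$ eigenvalues of $(-\tau_{j\bar k})$ is $\gtrsim W$. So the second
term on the left, with its sign, is $\gtrsim\int W|F|^2$.

Up to a constant factor, the given inner product on $(0,q)$-forms is
$(A_qf,f')_{\rm Eucl}$, with a smooth matrix $A_q=I+O(|z|)$. Let
$f\in\Dq(\Omega)$ be smooth up to the boundary and put $F=A_qf$. Then
$F\in\Dom(\vartheta)$, and
\[
 \vartheta F=A_{q-1}\dbs f,\qquad
 |\db F|\lesssim|\db f|+R|\overline\nabla F|+|F| .
\]
Insert this in \eqref{mkh}. For small $R$ the terms
$R^2\tau|\overline\nabla F|^2$ and $\tau|F|^2\lesssim R^2W|F|^2$ are
absorbed on the left. The last term of \eqref{mkh} is handled by the
Cauchy-Schwarz inequality. This proves the estimate on $\Omega$, with a
constant independent of $\Omega$. It extends to all of $\Dq(\Omega)$
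because smooth forms are dense in the graph norm \cite{Ho}.

Now let $f\in\Dq(U)$. Choose $\varphi_j\in C_c^\infty(U)$ tending to
$f$ in the graph norm of $\dbs$, and sets $\Omega_j\nearrow U$ as above
with $\operatorname{supp}\varphi_j\subset\Omega_j$. Let $P_j$ be the
orthogonal projection onto $\ker\db$ in $L^2_{0,q}(\Omega_j)$, and set
$f_j=f+P_j(\varphi_j-f)$. The range of $I-P_j$ lies in the kernel of
$\dbs$ on $\Omega_j$. Hence $f_j\in\Dq(\Omega_j)$, with
\[
 \db f_j=\db f,\qquad \dbs f_j=\dbs\varphi_j,\qquad
 \|f_j-f\|_{L^2(\Omega_j)}\to0 .
\]
Apply the estimate to $f_j$ and let $j\to\infty$.
\end{proof}

In the top two degrees a much more concentrated weight is allowed.

\begin{prop}\label{top}
Let $q\ge n-1$ and $\sigma=n+1+\epsilon$, with $\epsilon>0$ small. Then
\[
 \int_U\varrho^{-\sigma}|f|^2\lesssim
 \int_U\ell^2\varrho^{-\sigma}\big(|\db f|^2+|\dbs f|^2\big),
 \qquad f\in\Dq(U).
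\]
\end{prop}

\begin{proof}
\emph{Step 1: removing $\dbs f$.} The functions $H=\phi^{-\sigma/2}$
and $1/H$ are bounded and holomorphic on $U$. So multiplication by
$\overline H^{\pm1}$ commutes with $\dbs$. Let $P$ be the orthogonal
projection onto $\ker\db$, and put
\[
 w=\overline H^{-1}P(\overline Hf).
\]
Then $\dbs w=\dbs f$, and $\overline Hw$ is $\db$-closed. Proposition
\ref{twist} for the weight $-r$, applied to $\overline Hw$, gives
\begin{equation}\label{w}
 \|\varrho^{-\sigma/2}w\|_2\lesssim\|\ell\varrho^{-\sigma/2}\dbs f\|_2 .
\end{equation}
If $q=n$, then $w=f$ and we are done.

Let $q=n-1$. By H\"ormander's theorem \cite{Ho}, the $L^2$ cohomology
of the bounded pseudoconvex set $U$ vanishes in positive degrees. Since
$\dbs(f-w)=0$, it follows that
\[
 f=w+\dbs v
\]
for a $(0,n)$-form $v\in\Dom(\dbs)$. On compactly supported
$(0,n)$-forms the graph norm of $\dbs$ is equivalent to the $H^1$ norm.
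So $v$, which we identify with its coefficient, lies in $H^1_0(U)$.

\emph{Step 2: a Hardy inequality.} Let $\psi=-r$,
$\varrho_K=K^2\delta^2+|z|^2$ and $\tau=\varrho_K^{-\sigma}$, with $K$
large. With real Euclidean derivatives, put
\begin{align*}
 I(v)&=\re\int\nabla v\cdot\nabla(\tau\bar v)
 =\int\tau|\nabla v|^2-\frac12\int|v|^2\Delta\tau,\\
 \mathcal N(v)^2&=\int\tau\big(|\nabla v|^2+|v|^2/\psi\big).
\end{align*}
We claim that $\mathcal N(v)^2\lesssim I(v)$ on $H_0^1(U)$. By density
and Fatou's lemma we may take $v\in C_c^\infty(U)$. Expanding
$\int\tau|\nabla v-v\nabla\psi/\psi|^2\ge0$ gives
\[
 I(v)\ge\int\frac{|v|^2}{\psi}\,\Phi,\qquad
 \Phi=-\dv(\tau\nabla\psi)-\tfrac12\psi\Delta\tau .
\]
By Taylor's formula,
$z\cdot\nabla\psi=2\psi+O(\delta^2+\delta|z|+|z|^3)$. Therefore
\[
 \frac{\Phi}{\tau}=\Delta r+\frac{\sigma\psi}{\varrho_K}
 \Big(2n+4-2(\sigma+1)\frac{|z|^2}{\varrho_K}\Big)+O(K^{-1}+R).
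\]
The bracket is at least $-2\epsilon$. Also $\psi\lesssim\varrho_K$ and
$\Delta r\gtrsim1$. So $\Phi\gtrsim\tau$ once $\epsilon$, $1/K$ and $R$
are small. This bounds $\int\tau|v|^2/\psi$ by a multiple of $I(v)$.
Since $|\Delta\tau|\lesssim\tau/\psi$, the claim follows. From now on
$K$ is fixed, so that $\tau\simeq\varrho^{-\sigma}$.

\emph{Step 3.} For the Euclidean metric,
$\re(\dbs v,\dbs(\tau v))=I(v)/4$. For the given metric, normalized as
above, the two sides differ by $O(R)\mathcal N(v)^2$. Indeed,
$|\dbs v-\vartheta v|\lesssim R|\nabla v|+|v|$, while
$1\lesssim R\psi^{-1/2}$ and $|\nabla\tau|\lesssim\tau\psi^{-1/2}$.
Using $\psi\le\ell^2$, we get for small $R$
\begin{align*}
 \mathcal N(v)^2&\lesssim\re(\dbs v,\dbs(\tau v))
 =\re\big[(\db f,\tau v)-(w,\dbs(\tau v))\big]\\
 &\lesssim\big(\|\ell\tau^{1/2}\db f\|_2+\|\tau^{1/2}w\|_2\big)
 \mathcal N(v).
\end{align*}
Finally $\|\tau^{1/2}f\|_2\lesssim\|\tau^{1/2}w\|_2+\mathcal N(v)$, and
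\eqref{w} completes the proof.
\end{proof}

\subsection{The local H\"older estimate}
Let $B$ be the unit ball of $\C^n$. Consider a family of real functions
$r$ and Hermitian metrics $g$ that is bounded in
$C^\infty(\overline B)$ and satisfies, for a fixed $c>0$,
\begin{equation}\label{family}
 g\ge cI,\qquad (r_{j\bar k})\ge cI,\qquad r(0)<0,\qquad
 |r(0)|+|dr(0)|\ge c .
\end{equation}
Put $\Omega=B\cap\{r<0\}$.

\begin{prop}\label{local}
There are $\kappa>0$ and constants $C_k$, depending only on the family,
with the following property. If $f\in L^2_{0,q}(\Omega)$ and
$\chi f\in\Dq(\Omega)$ for all $\chi\in C_c^\infty(B)$, then
\[
 \|f\|_{C^{k+1/2}(\Omega\cap\kappa B)}\le C_k\big(
 \|\db f\|_{W^{k,\infty}(\Omega)}+\|\dbs f\|_{W^{k,\infty}(\Omega)}
 +\|f\|_{L^2(\Omega)}\big).
\]
\end{prop}

If $2\kappa B\subset\Omega$, this is interior ellipticity. Otherwise,
for small $\kappa$, there is a boundary point in $2\kappa B$ at which
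$|dr|\ge c/2$. We set up a chart there, with bounds uniform over the
family.

Let $(x,s)$, $x\in\R^{2n-1}$, be geodesic normal coordinates, $s$ being
the distance to the boundary. Let $\Pi=\{|x|<c_1,\ 0\le s<c_1\}$, with
$c_1$ so small that the level sets of $s$ are uniformly strictly
pseudoconvex in $2\Pi$. We take $\kappa$ so small that
$\Omega\cap\kappa B\subset\frac14\Pi$. Choose an orthonormal frame
$L_1,\dots,L_n$ of $(1,0)$-fields, with dual frame $\omega^j$, such
that
\[
 \sqrt2\,L_n=\partial_s+iT,\qquad T=-J\partial_s .
\]
Here $J$ is the complex structure. For $\mu,\nu<n$ the fields $L_\mu$
and $T$ are tangent to the level sets of $s$, and
\begin{equation}\label{levi}
 [L_\mu,\bar L_\nu]\equiv-ic_{\mu\nu}T
 \quad\text{modulo }L_1,\dots,L_{n-1},\bar L_1,\dots,\bar L_{n-1},
\end{equation}
with $(c_{\mu\nu})$ uniformly positive definite. We extend $L_\mu$ and
$T$ from $2\Pi$ to $\HH=\R^{2n-1}\times[0,\infty)$, by composing their
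coefficients with a smooth map into the chart that is the identity on
$2\Pi$. All derivatives of the coefficients are then bounded, and
$\re L_\mu$, $\operatorname{Im}L_\mu$, $T$ form a uniformly
nondegenerate frame in $x$ everywhere.

Write a form as $u+\bar\omega^n\wedge v$, with $u$ and $v$ free of
$\bar\omega^n$. Let $\iota_\mu$ be contraction with $\bar L_\mu$, and
let
\[
 \db_H=\sum_{\mu<n}\bar\omega^\mu\wedge\bar L_\mu,\qquad
 \vartheta_H=-\sum_{\mu<n}\iota_\mu L_\mu ,
\]
where the vector fields act on coefficients. Up to signs and terms of
order zero, the components of $\db$ and $\dbs$ are
\begin{equation}\label{system}
 \DD(u,v)=\big(\db_Hu,\ \ \bar L_nu-\db_Hv,\ \ \vartheta_Hu-L_nv,\ \
 \vartheta_Hv\big).
\end{equation}
Note that $\partial_s$ occurs in $\DD$ with constant coefficients.

\begin{lemma}\label{key}
There are $C$ and $\lambda_0$, uniform over the family, with the
following property. Let $F=(u,v)$ be bounded and Lipschitz on $\HH$,
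with $v=0$ at $s=0$. Suppose that its spectrum in $x$ lies in
$\{\lambda/2\le|\xi|\le2\lambda\}$, where $\lambda\ge\lambda_0$. Then
\[
 \sup_{\HH}|F|\le C\lambda^{-1/2}\|\DD F\|_\infty
 +2\sup_{\HH\setminus\Pi}|F| .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are sequences of members of the family, of
numbers $\lambda\to\infty$, of forms $F$ and of points
$(x_0,s_0)\in\Pi$ such that
\[
 \sup|F|=1,\qquad |F(x_0,s_0)|\ge\tfrac12,\qquad
 M:=1+\|\DD F\|_\infty=o(\lambda^{1/2}).
\]
We omit the index and pass to subsequences freely. Fix $\mathcal K$
with $\widehat{\mathcal K}\in C_c^\infty(\R^{2n-1}\setminus\{0\})$ and
$\widehat{\mathcal K}=1$ for $1/2\le|\xi|\le2$. Let $S$ be convolution
in $x$ with $\lambda^{2n-1}\mathcal K(\lambda x)$. Then $SF=F$, which
gives Bernstein's inequality $|\nabla_xF|\lesssim\lambda$.

\emph{Step 1: the normal part.} We show that
\begin{equation}\label{normal}
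 \lambda\|v\|_\infty+\|\nabla v\|_\infty\lesssim M .
\end{equation}
If $\DD F=(G_1,\dots,G_4)$, then
\[
 \vartheta_HG_2-\bar L_nG_3-\db_HG_4=[\vartheta_H,\bar L_n]u
 +(\bar L_nL_n-\vartheta_H\db_H-\db_H\vartheta_H)v .
\]
The commutator has order one, and the operator acting on $v$ has the
scalar principal part $\sum_{j\le n}L_j\bar L_j$. Hence
\begin{equation}\label{dir}
 \partial_s^2v+\sum\partial_{x_i}(a^{ij}\partial_{x_j}v)
 =\partial_sh_0+\sum\partial_{x_i}h_i+h',
\end{equation}
where $(a^{ij})$ is real and uniformly positive definite, and
$h_0,h_i,h'$ are $O(M)$.

Suppose that $\lambda\|v\|_\infty/M\to\infty$. Divide $v$ by its
supremum, and dilate by $\lambda$ about a point where it is at least
half of that supremum in modulus. The data on the right of \eqref{dir}
then tend to zero. By the interior and boundary H\"older estimates for
the Dirichlet problem \cite[Chapter 8]{GT}, the dilated functions
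converge locally uniformly. The limit is a nonzero bounded solution of
a constant coefficient elliptic equation, either on $\R^{2n}$ or on a
half-space with zero boundary values. By odd reflection and Liouville's
theorem it is constant. This is impossible, since its spectrum in $x$
avoids the origin.

Thus $\lambda\|v\|_\infty\lesssim M$. Bernstein's inequality gives
$\nabla_xv=O(M)$ and $\nabla_x^2v=O(\lambda M)$. Applying $S$ to
\eqref{dir}, we find
$\partial_s(\partial_sv-Sh_0)=O(\lambda M)$. The mean of
$\partial_sv-Sh_0$ over any $s$-interval of length $1/\lambda$ is
$O(M)$. So $\partial_sv=O(M)$, and \eqref{normal} is proved.

In particular $v\to0$ uniformly. For $q=n$ we have $u=0$, and this is
already a contradiction. For $q<n$, \eqref{system} and \eqref{normal}
give
\begin{equation}\label{tang}
 |\db_Hu|+|\vartheta_Hu|+|\bar L_nu|=o(\lambda^{1/2}).
\end{equation}

\emph{Step 2: passage to the Heisenberg group.} Replace $x-x_0$ by
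linear coordinates $(\zeta,t)\in\C^{n-1}\times\R$ in which
$L_\mu=\partial_{\zeta_\mu}$ and $T=\partial_t$ at $(x_0,s_0)$. Put
\[
 \tilde u(\zeta,t,y)=u(\lambda^{-1/2}\zeta,\ t/\lambda,\ s_0+y/\lambda),
 \qquad y\ge0 .
\]
In the new variables,
\begin{align*}
 \lambda^{-1/2}L_\mu&=\partial_{\zeta_\mu}+l_\mu(\zeta)\partial_t
 +O(\lambda^{-1/2})\nabla_{\zeta,t},\\
 \sqrt2\,\lambda^{-1}\bar L_n&=\partial_y-i\partial_t
 +O(\lambda^{-1/2})\nabla_{\zeta,t}.
\end{align*}
The $l_\mu$ are $\R$-linear, and the error coefficients are
$O(\lambda^{-1/2})$ locally in $C^1$. We may assume that the $l_\mu$
converge. By \eqref{levi}, the limit fields
$Z_\mu=\partial_{\zeta_\mu}+l_\mu\partial_t$ satisfy
$[Z_\mu,\bar Z_\nu]=-ic_{\mu\nu}\partial_t$, with a constant positive
definite matrix $(c_{\mu\nu})$.

Bernstein's inequality and \eqref{tang} show that
$\partial_t\tilde u$ and $\partial_y\tilde u$ are bounded, and that
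$\nabla_\zeta\tilde u=O(\lambda^{1/2})$. So, by \eqref{tang} again, the
Euclidean operators $\db_\zeta$ and $\vartheta_\zeta$ applied to
$\tilde u$ are locally bounded. These form an elliptic system in
$\zeta$. Hence $\tilde u$ is locally H\"older continuous in $\zeta$,
uniformly along the sequence.

We conclude that $\tilde u$ converges locally uniformly on $\{y\ge0\}$
to a bounded form $u_\infty$ with $u_\infty(0)\ne0$. Define $\db_Z$ and
$\vartheta_Z$ like $\db_H$ and $\vartheta_H$, with $Z_\mu$ in place of
$L_\mu$. In the sense of distributions,
\[
 (\partial_y-i\partial_t)u_\infty=0,\qquad
 \db_Zu_\infty=\vartheta_Zu_\infty=0\ \text{ for each fixed }y .
\]
In the limit, $Su=u$ becomes $u_\infty=\mathcal K_0*_tu_\infty$, where
$\mathcal K_0(t)$ is the integral in $\zeta$ of the kernel
$\mathcal K$ written in the limiting linear coordinates. So the
spectrum of $u_\infty$ in $t$ is compact and avoids $0$. Moreover
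$u_\infty$ is bounded and holomorphic in $t+iy$ for $y>0$. Therefore
the spectrum in $t$ of $u_0=u_\infty|_{y=0}$ lies in an interval
$[c_2,c_3]$ with $c_2>0$.

\emph{Step 3: a Liouville theorem.} The function
$h(t)=(t-\sin t)/t^3$ has spectrum in $[-1,1]$, and
$(1+|t|)|h'|\lesssim h\simeq(1+t^2)^{-1}$. For large $A$ put
\[
 \rho=A^2+|\zeta|^2,\qquad \mathsf w=\rho^{-n}h(t/\rho),\qquad
 Y=\mathsf w\,u_0 .
\]
Then $Y\in L^2$, and the spectrum of $Y$ in $t$ lies in
$[c_2/2,\infty)$. Also
$|Z_\mu\mathsf w|+|\bar Z_\mu\mathsf w|\lesssim\mathsf w/A$, so that
$|\db_ZY|+|\vartheta_ZY|\lesssim|Y|/A$. Integration by parts gives
\[
 \|\db_ZY\|_2^2+\|\vartheta_ZY\|_2^2=\sum_\mu\|\bar Z_\mu Y\|_2^2
 +{\sum_K}'\sum_{\mu,\nu}c_{\mu\nu}(-i\partial_tY_{\mu K},Y_{\nu K}).
\]
To justify this, take the Fourier transform in $t$, then cut off and
mollify in $\zeta$. As $q\ge1$, the right side is
$\gtrsim c_2\|Y\|_2^2$. For large $A$ this forces $Y=0$, contrary to
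$u_0(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Normalize the sum of the three norms on the right to be $1$. Let
$P_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood-Paley decomposition
in $x$. For $a\in\R$ let $X^a$ be the space with norm
$\sup_\lambda\lambda^a\|P_\lambda F\|_{L^\infty(\HH)}$.

We use the standard properties of these spaces. Smooth multipliers
preserve $X^a$, derivatives in $x$ map $X^a$ to $X^{a-1}$, and
$W^{k,\infty}\subset X^k$. If $\mathcal A$ is a first order operator in
$x$ with smooth bounded coefficients, then for every $N$ the norm of
$[P_\lambda,\mathcal A]P_{\lambda'}$ on $L^\infty$ is
$O(\min\{\lambda/\lambda',\lambda'/\lambda\}^N)$. Since $P_\lambda$
commutes with $\partial_s$, it follows that
\begin{equation}\label{comm}
 \|[P_\lambda,\DD]F\|_\infty\lesssim\lambda^{-a}\|F\|_{X^a}.
\end{equation}

Let $F=\chi f=(u,v)$, where $\chi$ is supported in $\frac12\Pi$ and
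equals $1$ on $\frac14\Pi$. By \eqref{system},
\begin{equation}\label{ode}
 \partial_sf=\mathcal Af+G,\qquad \|G\|_{W^{k,\infty}}\lesssim1,
\end{equation}
with $\mathcal A$ of first order in $x$. So
$\|P_\lambda F\|_2\lesssim1$ and
$\|\partial_sP_\lambda F\|_2\lesssim\lambda$. The Sobolev inequality in
$s$ and Bernstein's inequality in $x$ give $F\in X^{-n}$. By
\eqref{ode}, each $P_\lambda F$ is Lipschitz.

Next, $F$ is a limit in the graph norm of $\dbs$ of forms supported in
$\{s>0\}$. The third component of \eqref{system} shows that the
corresponding functions $P_\lambda v$ and $\partial_sP_\lambda v$
converge in $L^2$. Hence $P_\lambda v=0$ at $s=0$. Finally, the support
condition gives $P_\lambda F=O(\lambda^{-N})$ outside $\Pi$, for every
$N$.

Suppose that $\chi'f\in X^a$, where $a\le k$ and $\chi'=1$ near
$\operatorname{supp}\chi$. Then $F$ and $\DD F$ lie in $X^a$, and
\eqref{comm} gives $\DD P_\lambda F=O(\lambda^{-a})$. By Lemma
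\ref{key}, $F\in X^{a+1/2}$. After $2(n+k)+1$ such steps, with nested
cutoffs, we have $\chi f\in X^{k+1/2}$.

Differentiating \eqref{ode} in $s$, we obtain inductively
$\partial_s^j(\chi f)\in X^{k+1/2-j}$ for $j\le k+1$. So every
derivative $E$ of $\chi f$ of order at most $k$ satisfies
\[
 \|P_\lambda E\|_\infty\lesssim\lambda^{-1/2},\qquad
 \|\nabla P_\lambda E\|_\infty\lesssim\lambda^{1/2}.
\]
These bounds imply $\|E\|_{C^{1/2}(\HH)}\lesssim1$. All constants were
uniform over the family.
\end{proof}

\section{$C^k$ estimates}\label{ck}

We now fix $\epsilon$ and $R$ so that the results of Sections \ref{adm}
and \ref{est} hold.

\begin{lemma}\label{mean}
Under the hypotheses of Theorem \ref{main}, for all $p\in D$,
\[
 \|f\|_{L^2(D\cap\{|z-p|<\ell(p)\})}\lesssim
 \ell(p)^{n-\beta}Q_{0,b}(f).
\]
\end{lemma}

\begin{proof}
Let $Q_{0,b}(f)=1$ and $\delta=\ell(p)$. If $\delta>R/2$ or $b\ge n$,
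the claim follows from $\|f\|_2\le1$. Otherwise Lemma \ref{weights} and
Propositions \ref{twist} and \ref{top} provide an estimate
\begin{equation}\label{W}
 \int_U\varrho^{-\sigma}|F|^2\lesssim
 \int_Um^2\varrho^{-\sigma}\big(|\db F|^2+|\dbs F|^2\big),
 \qquad F\in\Dq(U),
\end{equation}
with the following choices:
\[
 (\sigma,m)=\begin{cases}
 (n+1+\epsilon,\ \ell) & \text{if } q\ge n-1,\\
 (q+\epsilon,\ \varrho^{1/2}) & \text{if } 3\le q\le n-2
   \text{ and } b<n-2,\\
 (2+\epsilon,\ \ell) & \text{otherwise.}
 \end{cases}
\]
In each case $\beta+\sigma>n$. Moreover, Lemma \ref{vol} gives
\[
 \int_{U\cap\{|z|<t\}}m^2\ell^{-2b-2}\lesssim t^{2n-2b},
 \qquad t\ge\delta .
\]
Indeed, when $m=\ell$ we take $a=2b$. Then $a<2n$, and $a\le2\le n$ if
$b\le1$. When $m=\varrho^{1/2}$ we take $a=2b+2$. Then $a<2n$, and
$a\le4\le n$ if $b\le1$.

Apply \eqref{W} to $F=\chi f$, where $\chi\in C_c^\infty(\{|z|<R\})$
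equals $1$ for $|z|\le R/2$. The terms containing $d\chi$ contribute
$O(\|f\|_2^2)$. Summing over $t=\delta,2\delta,4\delta,\dots\le2R$, we
get
\[
 \delta^{-2\sigma}\int_{D\cap\{|z|<\delta\}}|f|^2
 \lesssim1+\sum_tt^{2n-2b-2\sigma}
 \lesssim\delta^{2n-2\beta-2\sigma}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q_{k,b}(f)=1$. Away from $\partial D$ the estimate is interior
ellipticity. Let $p$ be near $\partial D$, use coordinates centered at
$p$, and put $d=c\ell(p)$ with $c$ small. The function
$\ell^2=\gamma^2-r$ is smooth and has gradient $O(\gamma)$. So
$\ell(dz)/d$ is bounded above and below on $B$, and all its derivatives
are bounded, uniformly in $p$.

The functions $d^{-2}r(dz)$ and the metrics $g(dz)$ form a bounded
family satisfying \eqref{family}. Apply Proposition \ref{local} to the
form $f_p$ with coefficients $f_J(dz)$. Its data $\db f_p$ and
$\dbs f_p$ are $O(d^{-b})$ in $W^{k,\infty}$. By Lemma \ref{mean}, its
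$L^2$ norm is $O(d^{-\beta})$. Hence
\[
 \|f_p\|_{C^{k+1/2}(\Omega\cap\kappa B)}\lesssim d^{-\beta}.
\]
This gives $|\nabla^jf|\lesssim\ell^{-j-\beta}$ for $j\le k$.

Put $E=\ell^{k+1/2+\beta}f$. By the product rule, for $j\le k$, we have
$|\nabla^jE|\lesssim\ell^{1/2}$, and the $1/2$-H\"older seminorm of
$\nabla^jE$ on $D\cap\{|z-p|<\kappa c\ell(p)\}$ is bounded. If neither
of two points $p,p'$ lies in the ball of the other, then
$\ell(p)+\ell(p')\lesssim|p-p'|$, and so
\[
 |\nabla^jE(p)-\nabla^jE(p')|\lesssim\ell(p)^{1/2}+\ell(p')^{1/2}
 \lesssim|p-p'|^{1/2}. \qedhere
\]
\end{proof}

\begin{rem}\label{gamma}
Suppose, as in \cite{Eh2}, that all critical points of $r$ are
nondegenerate. For $b>0$, Theorem \ref{main} then holds with $\gamma$
in place of $\ell$ on both sides. Near $\partial D$ the proof is
unchanged, since $\gamma\simeq\ell$. Near an interior critical point
$z=0$ we have $\gamma\simeq|z|$, and only Lemma \ref{mean} needs
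comment. It is trivial for $b\ge n$. For $0<b<n$ an interior parametrix
for $\db\oplus\dbs$ gives
\[
 |f(z)|\lesssim Q_{0,b}(f)\Big(1+\int_{|\zeta|<1}
 |z-\zeta|^{1-2n}|\zeta|^{-b-1}\Big)\lesssim|z|^{-b}Q_{0,b}(f).
\]
The introduction of \cite{Eh2} states Theorem \ref{old} with a
different right side, which dominates $Q_{k,k+1}(f)$. So we also obtain
\[
 \|\gamma^Nf\|_{C^{k+1/2}}\lesssim\|\gamma^{k+2}\db f\|_{C^k}
 +\|\gamma^{k+2}\dbs f\|_{C^k}+\|f\|_2
\]
with $N=k+1/2+\max\{k+1,\beta_0\}$.
\end{rem}

\begin{prop}\label{sharp}
Consider the estimate
\begin{equation}\label{test}
 \|\ell^Nf\|_{C^{k+\alpha}}\lesssim Q_{k,b}(f),\qquad f\in\Dq(D).
\end{equation}
\begin{enumerate}
\item[i)] If $q\le n-1$ and $\alpha>1/2$, then \eqref{test} fails for
all $N$ and $b$, near any boundary point where $dr\ne0$.
\item[ii)] Suppose that $\partial D$ contains a nondegenerate critical
point and that $b\le n$. Then \eqref{test} with $\alpha=1/2$ requires
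$N\ge k+1/2+b$.
\item[iii)] Let $q=n-1$ and $N<k-1/2$. There is a domain, with $r$
Morse and with the Levi metric, on which \eqref{test} with
$\alpha=1/2$ fails for every $b$.
\end{enumerate}
\end{prop}

\begin{proof}
i) We adapt Stein's example from \cite{Ke}. Form $\phi$ at the boundary
point, with $\delta=0$. Then $\re\phi\gtrsim|z|^2$ on $D$ nearby, and
$L_\mu\phi=O(|z|)$ for $\mu<n$. With a cutoff $\chi$, let
\[
 f=\chi\,\phi^{k+1/2}\,\bar\omega^1\wedge\dots\wedge\bar\omega^q .
\]
This form lies in $H^1$ and has no normal part, so $f\in\Dq(D)$. The
derivatives of $\db f$ and $\dbs f$ up to order $k$ are
$O(1+|z||\phi|^{-1/2})=O(1)$. Along the inner normal
$|\phi|\simeq s$, so $\ell^Nf\notin C^{k+\alpha}$.

ii) The Hessian of $r$ at the critical point has a negative direction.
Along it there are points $p$ with $\delta=\ell(p)\to0$ and
$\{|z-p|<2c\delta\}\subset D$. Let
$f=\delta^{-b}\chi((z-p)/c\delta)\,d\bar z_J$, with a fixed nonzero
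$\chi\in C_c^\infty(B)$. Then $Q_{k,b}(f)\lesssim1$, while
$\|\ell^Nf\|_{C^{k+1/2}}\gtrsim\delta^{N-b-k-1/2}$.

iii) For $\Lambda>1$ consider the cone
$\Gamma_\Lambda=\{|z|^2<\Lambda\re\sum z_j^2\}$. Let $h$ be the
positive homogeneous harmonic function on $\Gamma_\Lambda$ with zero
boundary values, and let $a_\Lambda$ be its degree. As
$\Lambda\to\infty$ the cones increase to $\{\re\sum z_j^2>0\}$, where
the corresponding function is $\re\sum z_j^2$. By the monotonicity and
continuity of the first Dirichlet eigenvalue of the spherical sections,
$a_\Lambda>2$ and $a_\Lambda\to2$. Fix $\Lambda$ so that
$N+a_\Lambda-1$ is less than $k+1/2$ and is not an integer.

Let $\Theta$ be smooth, convex, zero on $[0,1]$ and of superlinear
growth, and put
\[
 r=|z|^2-\Lambda\re\textstyle\sum z_j^2+\Theta(|z|^2).
\]
At a critical point other than $0$ we have
$r=\Theta(t)-t\Theta'(t)<0$, where $t=|z|^2$. So $r$ is Morse in our
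sense. In the unit ball, $D$ coincides with $\Gamma_\Lambda$ and the
Levi metric is Euclidean. Take $\chi\in C_c^\infty(B)$ equal to $1$
near $0$, and
\[
 f=\dbs(\chi h\,d\bar z_1\wedge\dots\wedge d\bar z_n).
\]
Then $\dbs f=0$. The form $\db f$ is a multiple of $\Delta(\chi h)$,
which is smooth up to the boundary and vanishes near $0$. So
$Q_{k,b}(f)<\infty$ for all $b$. But near $0$ the form $\ell^Nf$ is
nonzero and homogeneous of degree $N+a_\Lambda-1$. Hence it is not in
$C^{k+1/2}$.
\end{proof}

We close with the canonical solution $u$ of $\db u=g$. It is orthogonal
to $\ker\db$, so $\dbs u=0$ and Theorem \ref{main} applies to it.

\begin{cor}
Let $1\le q\le n-1$, let $g$ be a $(0,q+1)$-form in the $L^2$ range of
$\db$, and let $u$ be the canonical solution of $\db u=g$. With $k$,
$b$ and $\beta$ as in Theorem \ref{main},
\[
 \|\ell^{k+1/2+\beta}u\|_{C^{k+1/2}}\lesssim
 \sum_{j=0}^k\|\ell^{j+b+1}\nabla^jg\|_\infty+\|u\|_2 .
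\]
\end{cor}

\end{document}
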